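\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Heat-conducting flows with bounded density]{Well-posedness of the heat-conducting compressible Navier-Stokes equations with bounded density and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problem for a viscous heat-conducting ideal gas in $\mathbb R^3$ is shown to be locally well-posed for large data with bounded nonnegative density. The density may vanish and may have arbitrary discontinuities, and no compatibility condition is imposed. As a consequence, the global weak solutions constructed by Huang and Li are unique. Uniqueness is also proved for more general pressure laws, affine in the temperature. The proof combines time-weighted estimates with a divergence structure in the difference of the viscous heating terms.
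\end{abstract}

\maketitle

\section{Introduction}

A viscous heat-conducting gas with density $\rho\geq0$, velocity $u\in\mathbb R^3$ and temperature $\theta\geq0$ obeys
\begin{align}
\rho_t+\dv(\rho u)&=0,\label{mass}\\
(\rho u)_t+\dv(\rho u\otimes u)&=\dv\mathbb T,\label{mom}\\
c_v\big[(\rho\theta)_t+\dv(\rho u\theta)\big]-\kappa\Delta\theta&=H\label{temp}
\end{align}
in $\mathbb R^3\times(0,T)$, where
\begin{gather*}
\mathbb T=\mathbb S(u)-PI,\qquad \mathbb S(u)=\mu(\nabla u+\nabla u^{T})+\lambda(\dv u)I,\\
H=\mathbb S(u):\nabla u-\theta\,\partial_\theta P\,\dv u .
\end{gather*}
The coefficients are constants with $\mu,\kappa,c_v>0$ and $2\mu+3\lambda\geq0$. Our main concern is the ideal gas,
\begin{equation}\label{ideal}
P=R\rho\theta,\qquad R>0.
\end{equation}
For uniqueness we also consider
\begin{equation}\label{general}
P=\rho p,\qquad p=a(\rho)+\theta b(\rho),
\end{equation}
where $a,b\in C([0,\infty))\cap C^1((0,\infty))$, and $\rho a'(\rho)$, $\rho b'(\rho)$ are bounded near $\rho=0$. We prescribe a far-field state $(\rho_\infty,0,\theta_\infty)$, with constants $\rho_\infty,\theta_\infty\geq0$, and the initial condition
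\begin{equation}\label{ic}
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0).
\end{equation}

For smooth data away from vacuum, local well-posedness goes back to Nash \cite{Nash}, and global well-posedness near equilibrium to Matsumura and Nishida \cite{MN}. Cho and Kim \cite{CK} admitted vacuum under compatibility conditions on the data. Li \cite{Li}, for inhomogeneous incompressible fluids, and Gong, Li, Liu and Zhang \cite{GLLZ}, for isentropic gases, showed that such conditions can be replaced by time-weighted estimates, together with a Gronwall lemma that tolerates a nonintegrable coefficient. Extensions to heat-conducting gases are given in \cite{LXZ,LZ}. All these results need at least one derivative of the density.

Global weak solutions of (\ref{mass})--(\ref{ideal}) with discontinuous density were constructed by Hoff \cite{Hoff97} near a constant state. Huang and Li \cite{HL} obtained them for data of small energy, allowing large oscillations and vacuum. The uniqueness of such solutions has remained open; see \cite[Section 1.4]{FM}. More is known for barotropic flows. Uniqueness was proved for linear pressure by Hoff \cite{Hoff06} and by Danchin and Mucha \cite{DM}, under striated regularity of the density by Danchin, Fanelli and Paicu \cite{DFP}, and for bounded density and general pressure on the two-dimensional torus by Pescatore and Violini \cite{PV}. For heat-conducting flows, the closest result is that of Fanelli and Mart\'inez-Martini \cite{FM}. They prove local existence and uniqueness in dimension $d\geq2$, for pressures affine in $\theta$, provided that $\rho_0$ is uniformly close to a positive constant and has striated regularity. The last assumption makes the velocity Lipschitz continuous, which is used there for both existence and uniqueness.

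The purpose of this paper is to treat bounded densities in three dimensions with no smallness, no positive lower bound and no regularity in any direction. The velocity then need not be Lipschitz continuous. The main obstacle, absent from the barotropic system, is the heating term $H$. It is quadratic in $\nabla u$, and $\nabla u$ is as rough as the density, whereas the difference of two densities is controlled by the distance between the flows only in negative Sobolev norms.

We use the following notation. Integrals without a domain are over $\mathbb R^3$, $\|\cdot\|_r$ is the norm of $L^r(\mathbb R^3)$, and $D_0^1=\{\phi\in L^6:\nabla\phi\in L^2\}$. Suprema in time are essential suprema. We set
\begin{gather*}
\dot\phi=\phi_t+u\cdot\nabla\phi,\qquad \eta=\theta-\theta_\infty,\qquad \nu=2\mu+\lambda,\qquad Lu=\dv\mathbb S(u),\\
P_\infty=P(\rho_\infty,\theta_\infty),\qquad F=\nu\dv u-(P-P_\infty),\qquad\omega=\curl u .
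\end{gather*}
The initial data are assumed to satisfy
\begin{equation}\label{data}
\begin{gathered}
0\leq\rho_0\in L^\infty,\qquad\rho_0-\rho_\infty\in L^2,\qquad u_0\in D_0^1,\\
\theta_0\geq0,\qquad\sqrt{\rho_0}\,(\theta_0-\theta_\infty)\in L^2 .
\end{gathered}
\end{equation}
The size of a state is measured by
$$
\psi(t)=\theta_\infty+\|\rho\|_\infty+\|\rho-\rho_\infty\|_2+\|\nabla u\|_2+\|\sqrt\rho\,\eta\|_2,
$$
and $\psi_0$ is the same quantity for the data. The time-weighted norm is
\begin{align*}
\mathcal N(T)={}&\sup_{0<t<T}\big(t\|\nabla u\|_6^2+t\|\nabla\theta\|_2^2+t^2\|\nabla^2\theta\|_2^2\big)
+\int_0^T\big(\|\sqrt\rho\dot u\|_2^2+\|\nabla\theta\|_2^2\big)dt\\
&+\int_0^T\big(t\|\nabla\dot u\|_2^2+t\|\sqrt\rho\dot\theta\|_2^2+t^2\|\nabla\dot\theta\|_2^2\big)dt .
\end{align*}

\begin{definition}\label{def}
A triple $(\rho,u,\theta)$ with $\rho,\theta\geq0$ is a \emph{Hoff solution} on $(0,T)$, $T<\infty$, if:

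(a) $u\in L^\infty(0,T;D_0^1)$ and $\psi\in L^\infty(0,T)$;

(b) for every $\tau\in(0,T)$,
\begin{gather*}
\nabla u\in L^\infty(\tau,T;L^6),\qquad \eta,\nabla\theta\in L^\infty(\tau,T;D_0^1),\\
\dot u,\dot\theta\in L^2(\tau,T;D_0^1),\qquad\sqrt\rho\dot u,\sqrt\rho\dot\theta\in L^2(\tau,T;L^2);
\end{gather*}

(c) equations (\ref{mass})--(\ref{temp}) hold in distributions, and (\ref{ic}) is attained in $\mathcal D'(\mathbb R^3)$ as $t\downarrow0$.
\end{definition}

The results are as follows.

\begin{theorem}\label{main}
Let $P=R\rho\theta$, and let the data satisfy (\ref{data}) with $\psi_0\leq M$.

(i) There are positive constants $\mathcal T$ and $C$, depending only on $\mu,\lambda,\kappa,c_v,R$ and $M$, and a Hoff solution on $(0,\mathcal T)$ such that
$$\sup_{0<t<\mathcal T}\psi(t)+\mathcal N(\mathcal T)\leq C.$$

(ii) For every $T>0$ there is at most one Hoff solution on $(0,T)$.

(iii) Let $(\rho_{0n},u_{0n},\theta_{0n})$ satisfy (\ref{data}) with $\psi_{0n}\leq M$, and suppose that $(\rho_{0n},\rho_{0n}u_{0n},\rho_{0n}\theta_{0n})\to(\rho_0,\rho_0u_0,\rho_0\theta_0)$ in $\mathcal D'(\mathbb R^3)$. Then the corresponding solutions satisfy $\rho_n\to\rho$ weakly-$*$ in $L^\infty(\mathbb R^3\times(0,\mathcal T))$, and $(u_n,\theta_n)\to(u,\theta)$ locally uniformly in $\mathbb R^3\times(0,\mathcal T]$.
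\end{theorem}

\begin{corollary}\label{cor}
Let $P=R\rho\theta$ and $\rho_\infty=\theta_\infty=1$. For every $M>0$ there is $\varepsilon>0$ with the following property. If the data satisfy (\ref{data}), $\|\rho_0\|_\infty+\|\nabla u_0\|_2\leq M$, and
\begin{multline*}
\int\Big[\frac12\rho_0|u_0|^2+R(\rho_0\log\rho_0-\rho_0+1)\\
+c_v\rho_0(\theta_0-\log\theta_0-1)+\frac{c_v}2\rho_0(\theta_0-1)^2\Big]dx\leq\varepsilon,
\end{multline*}
then the global weak solution of Huang and Li \cite{HL} is the unique Hoff solution on every interval $(0,T)$.
\end{corollary}

\begin{theorem}\label{uni}
Let $P$ be given by (\ref{general}). Two Hoff solutions on $(0,T)$ with $\mathcal N(T)<\infty$ and with the same data (\ref{data}) coincide.
\end{theorem}

\begin{remark}
(i) Uniqueness holds in the whole space, including the vacuum region. In Theorem \ref{main}(ii), no rate is assumed for the growth of the norms in Definition \ref{def}(b) as $\tau\downarrow0$.

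(ii) Theorem \ref{main} removes both the smallness and the striated regularity required of the density in \cite{FM}. The initial velocity and temperature in \cite{FM} lie in $L^p$-based Besov spaces, which are not comparable with ours. We prove existence only for the ideal gas, and we do not treat the initial velocities rougher than $H^1$ that are admitted in \cite{Hoff97}.

(iii) The scheme of the proof comes from \cite{Li,GLLZ}: the solution is estimated with time weights, and the resulting singular coefficients are offset by the vanishing of the differences at $t=0$. The use of $F$ and of material derivatives follows Hoff \cite{Hoff97}. The splitting of the pressure difference and the correction of the velocity difference in Step 2 of Section \ref{sec3} are those of Pescatore and Violini \cite{PV}, who build on the effective velocity of \cite{Haspot} and also use a time-weighted Osgood argument. The comparison of flows uses ideas from \cite{Yud,Loeper,CDL}. The new ingredients are the identity (\ref{key}), which removes all derivatives of the correction from the heating term, and the weights (\ref{weights}), which close the coupled estimates for velocity and temperature.
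\end{remark}

\section{A priori estimates and a lower bound for the lifespan}

This section provides estimates and an existence time for smooth solutions that depend on the data only through $\psi_0$. Except in Proposition \ref{P4}, the pressure is $P=R\rho\theta$. The starting point is the classical local theory; see \cite{MN} and \cite[Lemma 2.1]{HL}.

\begin{proposition}\label{P1}
Let $\rho_\infty,\theta_\infty>0$, $(\rho_0-\rho_\infty,u_0,\theta_0-\theta_\infty)\in H^3$, $\inf\rho_0>0$ and $\inf\theta_0>0$. Then there is a unique solution on some interval $[0,T_*]$ with
$$
(\rho-\rho_\infty,u,\eta)\in C([0,T_*];H^3),\qquad(u,\eta)\in L^2(0,T_*;H^4),
$$
and with $\rho$ and $\theta$ bounded away from zero. The time $T_*>0$ depends on the initial data only through an upper bound for their $H^3$ norm and positive lower bounds for $\rho_0$ and $\theta_0$.
\end{proposition}

For these solutions the equations give $(\dot u,\dot\theta)\in L^2_tH^2\cap H^1_tL^2$, which justifies the computations below.

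For any Hoff solution, $u$ and $\theta$ are locally bounded and locally $H^1$ in space-time for $t>0$. Hence (\ref{mom}) and (\ref{temp}) may be written as
\begin{equation}\label{noncons}
\rho\dot u=\dv\mathbb T=\nabla F-\mu\curl\omega,\qquad c_v\rho\dot\theta-\kappa\Delta\theta=H.
\end{equation}
The Calder\'on--Zygmund estimates give, for $r\in\{2,6\}$ and $2\leq q<\infty$,
\begin{equation}\label{CZ}
\|\nabla F\|_r+\|\nabla\omega\|_r\leq C\|\rho\dot u\|_r,\qquad
\|\nabla u\|_q\leq Cq\,(\|\dv u\|_q+\|\omega\|_q),
\end{equation}
with $C$ independent of $q$.

In the next two propositions, $(\rho,u,\theta)$ is a solution in the class of Proposition \ref{P1} on $[0,T]$, $T\leq1$, such that
\begin{equation}\label{boot}
\rho\leq2\|\rho_0\|_\infty\quad\text{on }\mathbb R^3\times[0,T].
\end{equation}
The positive constants $c$ and $C$ depend only on the coefficients and on an upper bound $M$ for $\psi_0$. Put
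\begin{gather*}
Z=|\nabla u|+\sqrt\rho\,|\eta|+|\rho-\rho_\infty|,\qquad A=1+\|Z\|_2^2,\\
B=1+\|\sqrt\rho\dot u\|_2^2+\|\nabla\theta\|_2^2,\qquad E=\|\nabla\dot u\|_2^2+\|\sqrt\rho\dot\theta\|_2^2 .
\end{gather*}
Since $P-P_\infty=R\rho\eta+R\theta_\infty(\rho-\rho_\infty)$, we have
$$
|F|+|\omega|\leq CZ,\qquad |P|\leq C(Z+\sqrt\rho),\qquad|H|\leq CZ(Z+\sqrt\rho).
$$
Moreover, (\ref{CZ}) and the Sobolev inequality yield
\begin{equation}\label{Z6}
\|Z\|_6^2\leq C(A+B).
\end{equation}

\begin{proposition}\label{P2}
There is $T_1\in(0,1]$, depending only on the coefficients and $M$, such that, if $T\leq T_1$,
$$
\sup_{0\leq t\leq T}A+\int_0^TB\,dt\leq C.
$$
\end{proposition}

\begin{proof}
We have $\nu\dv\dot u=\dot F+\dot P+O(Z^2)$, $\curl\dot u=\dot\omega+O(Z^2)$, and
$$
\dot P=R\rho\dot\theta-P\dv u=\frac{R\kappa}{c_v}\Delta\theta+O(Z^2+Z).
$$
Testing the first equation in (\ref{noncons}) with $\dot u$ therefore gives
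$$
\frac12\frac d{dt}\Big(\frac1\nu\|F\|_2^2+\mu\|\omega\|_2^2\Big)+\|\sqrt\rho\dot u\|_2^2
\leq C\|\nabla F\|_2\|\nabla\theta\|_2+C\|Z\|_3^3+CA,
$$
where $\|\nabla F\|_2\leq C\|\sqrt\rho\dot u\|_2$. Testing the second equation with $\eta$ gives
$$
\frac{c_v}2\frac d{dt}\|\sqrt\rho\,\eta\|_2^2+\kappa\|\nabla\theta\|_2^2\leq C\|Z\|_{12/5}^2\|\nabla\theta\|_2+CA .
$$
By (\ref{mass}),
$$
\frac d{dt}\|\rho-\rho_\infty\|_2^2=-\int(\rho^2-\rho_\infty^2)\dv u\,dx\leq CA.
$$
Interpolation and (\ref{Z6}) show that, for every $\epsilon>0$,
$$
\|Z\|_3^3+\|Z\|_{12/5}^2\|\nabla\theta\|_2\leq CA^{3/4}(A+B)^{3/4}\leq\epsilon B+C_\epsilon A^3 .
$$
Thus, for a large constant $K$, the quantity
$$
\mathcal A=1+\nu^{-1}\|F\|_2^2+\mu\|\omega\|_2^2+\|\rho-\rho_\infty\|_2^2+K\|\sqrt\rho\,\eta\|_2^2
$$
is comparable to $A$ and satisfies $\mathcal A'+cB\leq C\mathcal A^3$. The assertion follows by integration on a short interval.
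\end{proof}

The weights in the next estimate eliminate the initial values of $\sqrt\rho\dot u$, $\nabla\theta$ and $\sqrt\rho\dot\theta$.

\begin{proposition}\label{P3}
If $T\leq T_1$, then $\sup_{0\leq t\leq T}tB+\mathcal N(T)\leq C$.
\end{proposition}

\begin{proof}
By Proposition \ref{P2}, (\ref{Z6}), interpolation and (\ref{noncons}),
\begin{equation}\label{interp}
\begin{gathered}
\|Z\|_{12/5}^2+\|Z\|_3\leq CB^{1/4},\qquad\|Z\|_4^2\leq CB^{3/4},\\
\|Z\|_{18/5}^3+\|Z\|_6^2\leq CB,\qquad
\|\nabla^2\theta\|_2\leq C\big(\|\sqrt\rho\dot\theta\|_2+B^{3/4}\big).
\end{gathered}
\end{equation}
The operator $\mathcal M\phi=\phi_t+\dv(u\phi)$ satisfies
$$
\mathcal M(\rho\phi)=\rho\dot\phi,\qquad\mathcal M\partial_j\phi=\partial_j\mathcal M\phi-\partial_k(\phi\,\partial_ju_k).
$$
Applying it to (\ref{noncons}), we find
\begin{equation}\label{second}
\rho\ddot u-L\dot u=\dv r_1,\qquad c_v\rho\ddot\theta-\kappa\Delta\dot\theta=\dv r_2+\mathcal MH,
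\end{equation}
where two dots denote the second material derivative and
\begin{gather*}
|r_1|\leq C(\rho|\dot\theta|+Z^2+Z),\qquad|r_2|\leq CZ|\nabla\theta|,\\
|\mathcal MH|\leq C(Z+\sqrt\rho)(|\nabla\dot u|+Z^2)+CZ\rho|\dot\theta|.
\end{gather*}
Testing the first equation in (\ref{second}) with $\dot u$ gives
\begin{equation}\label{e1}
\frac d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\leq C\|\sqrt\rho\dot\theta\|_2^2+CB^{3/2}.
\end{equation}

Let $Q=\mathbb S(u):\nabla u$. Then $|\mathcal MQ|\leq CZ(|\nabla\dot u|+Z^2)$ and
$$
\int Q\dot\theta\,dx=\frac d{dt}\int Q\eta\,dx-\int\eta\,\mathcal MQ\,dx.
$$
Testing the temperature equation in (\ref{noncons}) with $\dot\theta$, we obtain
\begin{align}
&\frac d{dt}\Big(\frac\kappa2\|\nabla\theta\|_2^2-\int Q\eta\,dx\Big)+c_v\|\sqrt\rho\dot\theta\|_2^2\nonumber\\
&\quad\leq C\|\nabla\theta\|_2\big(\|Z\|_3\|\nabla^2\theta\|_2+\|Z\|_3\|\nabla\dot u\|_2+\|Z\|_{18/5}^3\big)\nonumber\\
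&\qquad+C\|\sqrt\rho\dot\theta\|_2\big(\|Z\|_4^2+\|Z\|_2\big)\nonumber\\
&\quad\leq CB^{3/4}E^{1/2}+CB^{3/2}.\label{e2}
\end{align}
Note that $|\int Q\eta\,dx|\leq CB^{3/4}$. Choosing first $K_1$ and then $K_2$ large, we see from (\ref{e1}) and (\ref{e2}) that
$$
\mathcal B=K_2+\|\sqrt\rho\dot u\|_2^2+K_1\Big(\frac\kappa2\|\nabla\theta\|_2^2-\int Q\eta\,dx\Big)
$$
is comparable to $B$ and satisfies $\mathcal B'+cE\leq C\mathcal B^{3/2}$. Hence
$$
(t\mathcal B)'+ctE\leq\mathcal B+C\mathcal B^{1/2}\,t\mathcal B .
$$
The Gronwall inequality and Proposition \ref{P2} give
\begin{equation}\label{tB}
\sup_{0\leq t\leq T}tB+\int_0^TtE\,dt\leq C.
\end{equation}

Finally, test the second equation in (\ref{second}) with $\dot\theta$. By (\ref{interp}), the right-hand side is at most
$C(B^{1/4}E^{1/2}+B)\|\nabla\dot\theta\|_2+C(E+B^{3/2})$, so that
$$
c_v\frac d{dt}\|\sqrt\rho\dot\theta\|_2^2+\kappa\|\nabla\dot\theta\|_2^2\leq C(B^{1/2}E+B^2).
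$$
Multiplying by $t^2$ and using (\ref{tB}), we get
$$
\sup_{0\leq t\leq T}t^2\|\sqrt\rho\dot\theta\|_2^2+\int_0^Tt^2\|\nabla\dot\theta\|_2^2\,dt\leq C.
$$
The remaining terms of $\mathcal N(T)$ are bounded by (\ref{interp}).
\end{proof}

The following consequences of the weighted bounds will also be needed for nonsmooth solutions.

\begin{proposition}\label{P4}
Let $P$ be given by (\ref{general}), and consider a Hoff solution with $\mathcal N(T)<\infty$. Set $m(t)=t^{-3/4}+\|\dv u\|_\infty+\|\omega\|_\infty$. Then
\begin{gather*}
\|Z\|_3+\|u\|_\infty\leq Ct^{-1/4},\qquad\|Z\|_6+\|\nabla\theta\|_2\leq Ct^{-1/2},\\
\|\theta\|_\infty+\|\nabla\theta\|_3\leq Ct^{-3/4},\qquad\|\nabla\theta\|_6\leq Ct^{-1},\\
m\leq C\big(t^{-3/4}+t^{-1/4}\|\nabla\dot u\|_2^{1/2}\big),\qquad\|m\|_{L^{5/4}(0,T)}\leq C,
\end{gather*}
and $\|\nabla u\|_q\leq Cq\,m$ for $2\leq q<\infty$. Here $C$ depends only on the system and on upper bounds for $T$, $\sup\psi$ and $\mathcal N(T)$.
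\end{proposition}

\begin{proof}
The first two lines follow from the Sobolev inequality, interpolation, and $\|\phi\|_\infty\leq C\|\phi\|_6^{1/2}\|\nabla\phi\|_6^{1/2}$. The functions $\rho a(\rho)$ and $\rho b(\rho)$ are locally Lipschitz on $[0,\infty)$, so again $|F|+|\omega|\leq CZ$. By (\ref{CZ}),
$$
\|F\|_\infty+\|\omega\|_\infty\leq C\|Z\|_6^{1/2}\|\rho\dot u\|_6^{1/2}\leq Ct^{-1/4}\|\nabla\dot u\|_2^{1/2}.
$$
Since $\|P\|_\infty\leq Ct^{-3/4}$, the pointwise bound for $m$ follows. The Young inequality then gives
$$
m^{5/4}\leq C\big(t^{-15/16}+t^{-10/11}+t\|\nabla\dot u\|_2^2\big),
$$
which is integrable. The last assertion follows from (\ref{CZ}) by interpolation between $L^2$ and $L^\infty$.
\end{proof}

\begin{proposition}\label{P5}
Let the data be as in Proposition \ref{P1}, with $\psi_0\leq M$. There are $\mathcal T>0$ and $C$, depending only on the coefficients and $M$, such that the solution exists on $[0,\mathcal T]$ and $\sup_{[0,\mathcal T]}\psi+\mathcal N(\mathcal T)\leq C$.
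\end{proposition}

\begin{proof}
Let $T^*$ be the maximal existence time. If $T<T^*$, $T\leq T_1$ and (\ref{boot}) holds, then Propositions \ref{P2}--\ref{P4} give $\int_0^T\|\dv u\|_\infty dt\leq C_0T^{1/5}$, where $C_0$ depends only on the coefficients and $M$. Fix $\mathcal T\leq T_1$ with $C_0\mathcal T^{1/5}\leq\log\frac32$. For $T\leq\mathcal T$, integration of (\ref{mass}) along particle paths improves (\ref{boot}) to $\rho\leq\frac32\|\rho_0\|_\infty$. By continuity, (\ref{boot}) and all the above estimates hold whenever $T<T^*$ and $T\leq\mathcal T$.

It remains to exclude $T^*\leq\mathcal T$. Assume this inequality and work on $J=[T^*/2,T^*)$, with constants that may now depend on the solution. Since $\dv u\in L^1(0,T^*;L^\infty)$ and $Q\geq0$, the continuity equation and the maximum principle keep $\rho$ and $\theta$ away from zero. Thus $\|\eta\|_{H^2}$ and $\|\dot u\|_2$ are bounded on $J$. So is $\|u\|_{H^1}$, because $\frac d{dt}\|\sqrt\rho u\|_2\leq\|\sqrt\rho\dot u\|_2$.

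Set $k=e+\|\nabla\dot u\|_2\in L^2(J)$ and $y=e+\|\nabla\rho\|_2+\|\nabla\rho\|_6$. The equation $Lu=\rho\dot u+\nabla P$ gives $\|\nabla^2u\|_2\leq Cy$ and $\|\nabla^2u\|_6\leq C(k+y)$. We use the inequality of Beale--Kato--Majda type (see \cite{BKM} and \cite[Section 2]{HL})
$$
\|\nabla u\|_\infty\leq C(\|\dv u\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_6)+C\|\nabla u\|_2+C .
$$
As $m\leq Ck^{1/2}$ on $J$, it gives $\|\nabla u\|_\infty\leq Ck\log y$. Differentiating (\ref{mass}), we obtain
$$
y'\leq C\|\nabla u\|_\infty\,y+C(k+y)\leq Cky\log y .
$$
Hence $y$ is bounded, and $\|\nabla u\|_\infty+\|\nabla^2u\|_6\leq Ck$. At the next order,
\begin{gather*}
\|\nabla^3u\|_2\leq C\big(\|\nabla(\rho\dot u)\|_2+\|\nabla^2P\|_2\big)\leq C(k+\|\nabla^2\rho\|_2),\\
\frac d{dt}\|\nabla^2\rho\|_2\leq C\big(k\|\nabla^2\rho\|_2+\|\nabla^2u\|_6\|\nabla\rho\|_3+\|\nabla^3u\|_2\big).
\end{gather*}
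Therefore $(\rho-\rho_\infty,u,\eta)$ is bounded in $H^2$, and $\|u\|_{H^3}\leq Ck$.

Let $N=1+\|\nabla^3(\rho,u,\theta)\|_2$. Since $H^2$ is an algebra,
$$
\|u_t-\rho^{-1}Lu\|_{H^2}+\|\theta_t-\kappa(c_v\rho)^{-1}\Delta\theta\|_{H^2}\leq CkN.
$$
Apply $\nabla^2$ to these two expressions and test with $-\nabla^2Lu$ and $-\nabla^2\Delta\theta$, respectively. For $\phi=u,\theta$ the commutators satisfy
$$
\|[\nabla^2,\rho^{-1}]\nabla^2\phi\|_2\leq C(\|\nabla^2\phi\|_\infty+\|\nabla^3\phi\|_3)\leq C\|\nabla^3\phi\|_2^{1/2}\|\nabla^4\phi\|_2^{1/2}.
$$
It follows that
$$
\frac d{dt}\big(\mu\|\nabla^3u\|_2^2+(\mu+\lambda)\|\nabla^2\dv u\|_2^2+\|\nabla^3\theta\|_2^2\big)+c\|\nabla^4u\|_2^2\leq Ck^2N^2 .
$$
Also, (\ref{mass}) gives $\frac d{dt}\|\nabla^3\rho\|_2^2\leq CN(kN+\|\nabla^4u\|_2)$. Adding the two inequalities and applying the Gronwall inequality, we find that $N$ is bounded on $J$. Proposition \ref{P1} then continues the solution past $T^*$, a contradiction.
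\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{uni}}\label{sec3}

We need a variant of the Gronwall lemma of \cite{Li} and \cite[Lemma 3.1]{GLLZ}. It allows a logarithmic loss, and it requires $t^2\beta$ rather than $t\beta$ to be integrable.

\begin{lemma}\label{gron}
Let $f,g\geq0$ be locally absolutely continuous on $(0,T]$, let $G,\alpha,\beta,\gamma\geq0$ be measurable, and let $K>0$. Suppose that
$$
f'\leq\gamma f\log(e+1/f)+K\sqrt{tG},\qquad g'+G\leq\alpha g+\beta f^2,
$$
where $\alpha$, $t^2\beta$ and $\gamma\log(e+1/t)$ belong to $L^1(0,T)$. If
$$\liminf_{t\downarrow0}\,(g+t^{-2}f^2)=0,$$
then $f=g=0$, and $G=0$ almost everywhere.
\end{lemma}

\begin{proof}
The function $h=t^{-2}f^2$ satisfies
$$
h'\leq2\gamma h\log(e+1/f)+2K\sqrt{hG/t}-2h/t\leq2\gamma h\log(e+1/f)+K^2G .
$$
Since $e+1/f\leq(e+1/t)(e+1/h)$, we have
$$\log(e+1/f)\leq2\log(e+1/t)\log(e+1/h).$$
The function $s\log(e+1/s)$, extended by zero at $s=0$, is increasing. Hence $y=h+(1+K^2)g$ satisfies $y'\leq k(t)\,y\log(e+1/y)$ with $k\in L^1(0,T)$. As $\liminf_{t\downarrow0}y=0$, Osgood's criterion gives $y=0$. The second inequality then gives $G=0$.
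\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{uni}}]
Let $(\rho_i,u_i,\theta_i)$, $i=1,2$, be the two solutions, and set
$$
v=u_1-u_2,\qquad\vartheta=\theta_1-\theta_2,\qquad D_t=\partial_t+u_1\cdot\nabla .
$$
Constants may depend on $T$ and on both solutions. The bounds of Proposition \ref{P4} are used throughout.

\medskip
\textbf{Step 1: The flows.}
Since $\|\nabla u_i\|_q\leq Cq\,m_i$ for all $q\geq2$, the field $u_i$ is bounded and log-Lipschitz, with norms integrable in time. It generates a flow of homeomorphisms $X_i(\cdot,t)$. We write $\phi(X_i)$ for $\phi(X_i(y,t),t)$. The function
$$
j_i=\int_0^t(\dv u_i)(X_i)\,ds
$$
is bounded. Since $\dv u_i\in L^1(0,T;L^\infty)$, the DiPerna--Lions theory \cite{DL} shows that $X_i$ has Jacobian $e^{j_i}$ and that bounded solutions of the continuity equation are unique. Thus $\rho_i(X_i)=\rho_0e^{-j_i}$, and
$$
C^{-1}\|\phi\|_r\leq\|\phi(X_i)\|_r\leq C\|\phi\|_r,\qquad\int\rho_i\phi\,dx=\int\rho_0\phi(X_i)\,dy .
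$$
By mollification, $\partial_t(\phi(X_i))=(\phi_t+u_i\cdot\nabla\phi)(X_i)$ for $\phi\in W^{1,1}_{\rm loc}(\mathbb R^3\times(0,T))$.

Put $Y=X_1-X_2$, which is bounded, and $[\phi]=\phi(X_1)-\phi(X_2)$. Define
$$
f=\|\sqrt{\rho_0}\,Y\|_2+\|\sqrt{\rho_0}\,Y\|_3,\qquad\ell=\|\sqrt{\rho_0}\,(j_1-j_2)\|_2 .
$$
Outside a null set, a Sobolev function satisfies
$$
|\phi(x)-\phi(x')|\leq C|x-x'|\big(\mathsf M|\nabla\phi|(x)+\mathsf M|\nabla\phi|(x')\big),
$$
where $\mathsf M$ is the Hardy--Littlewood maximal operator; see \cite{CDL}. Hence there is a function $\phi^*$ with
\begin{equation}\label{max}
|[\phi]|\leq|Y|\phi^*,\qquad\|\phi^*\|_q\leq C\|\nabla\phi\|_q\quad(3/2\leq q<\infty),
\end{equation}
where $C$ is independent of $q$. In particular, at a fixed time, the space
$$
V=\{\phi\in D_0^1:\sqrt{\rho_i}\,\phi\in L^2\}
$$
does not depend on $i$, and its two natural norms are equivalent uniformly in time. Cutting off and mollifying shows that $C_c^\infty$ is dense in $V$. So the equations (\ref{noncons}) of either solution may be tested with elements of $V$. From (\ref{max}) and the H\"older inequality,
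\begin{gather}
\|\sqrt{\rho_0}\,[\phi]\|_2\leq Cf\|\nabla\phi\|_6,\label{comp}\\
\Big|\int(\rho_1-\rho_2)\phi\chi\,dx\Big|\leq Cf\|\nabla(\phi\chi)\|_{3/2}\leq Cf\|\nabla\phi\|_2\|\nabla\chi\|_2\quad(\phi,\chi\in V).\label{dens}
\end{gather}

Next we examine the behavior at $t=0$. The time derivative of $\sqrt{\rho_0}\,u_i(X_i)$ is $\sqrt{\rho_0}\,\dot u_i(X_i)\in L^2(0,T;L^2)$. Thus $\sqrt{\rho_0}\,u_i(X_i)$ has a limit in $L^2_{\rm loc}$ as $t\downarrow0$. This limit is $\sqrt{\rho_0}\,u_0$, by (\ref{ic}) and the identity $\int\rho_iu_i\phi\,dx=\int\rho_0u_i(X_i)\phi(X_i)\,dy$. Consequently $\|\sqrt{\rho_0}\,Y_t\|_2\leq C\sqrt t$. We also have $\|Y_t\|_6\leq C$, $\|\partial_tj_i\|_2\leq C$ and $v(X_1)=Y_t-[u_2]$. Therefore
\begin{equation}\label{small}
f\leq Ct^{5/4},\qquad\ell\leq Ct,\qquad\|\sqrt{\rho_1}\,v\|_2\leq C\sqrt t .
\end{equation}
In particular, $v$ and $\vartheta$ belong to $V$ for almost every $t$.

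\medskip
\textbf{Step 2: The pressure difference.}
For a pair of functions $\phi_1,\phi_2$, write $\delta\phi=\phi_1(X_1)-\phi_2(X_2)$. The assumptions on $a$ and $b$ imply
\begin{equation}\label{ab}
|\delta\rho|+|\delta a(\rho)|+|\delta b(\rho)|\leq C|j_1-j_2|.
\end{equation}
As in \cite{PV}, we introduce an intermediate pressure and split $P_1-P_2=\Pi+\nu\sigma$, where
$$
\widetilde P=\rho_1\,(p_2\circ X_2\circ X_1^{-1}),\qquad\Pi=P_1-\widetilde P,\qquad\sigma=\nu^{-1}(\widetilde P-P_2).
$$
We have $\Pi(X_1)=\rho_1(X_1)\,\delta p$ and $\delta\theta=\vartheta(X_1)+[\theta_2]$. By (\ref{comp}) and (\ref{ab}),
\begin{equation}\label{Pi}
\|\Pi\|_2+\|\sqrt{\rho_0}\,\delta P\|_2\leq C\Gamma,\qquad
\Gamma:=\|\sqrt{\rho_1}\,\vartheta\|_2+t^{-3/4}\ell+t^{-1}f .
\end{equation}
Since $P_1-P_2\in L^2$, it follows that $\sigma\in L^2$. Define
$$
z=\nabla\Delta^{-1}\sigma\in D_0^1,\qquad w=v-z .
$$

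For $\phi\in C_c^\infty$,
\begin{equation}\label{sigma}
\nu\int\sigma\phi\,dx=\int\rho_0\,p_2(X_2)[\phi]\,dy .
\end{equation}
By (\ref{max}), the right-hand side is bounded by $Ct^{-3/4}f\|\nabla\phi\|_{r'}$ for $r=2,3$. By duality, $\sigma=\dv\xi$ for some $\xi$ with $\|\xi\|_r\leq Ct^{-3/4}f$. Then $z=\mathcal Q\xi$, where $\mathcal Q=\nabla\Delta^{-1}\dv$ is bounded on $L^r$. Hence
\begin{equation}\label{z}
\|z\|_2+\|z\|_3\leq Ct^{-3/4}f,
\end{equation}
and $w\in V$.

To estimate $D_tz$, differentiate (\ref{sigma}):
$$
\nu\frac d{dt}\int\sigma\phi\,dx=\int\rho_0\,\partial_t(p_2(X_2))[\phi]\,dy+\int(\nu\sigma u_1+P_2v)\cdot\nabla\phi\,dx .
$$
On $\{\rho_0>0\}$,
$$
\partial_t(p_2(X_2))=\big(b(\rho_2)\dot\theta_2-\rho_2(a'(\rho_2)+\theta_2b'(\rho_2))\dv u_2\big)(X_2),
$$
whose $L^6$ norm is at most $C(\|\nabla\dot\theta_2\|_2+t^{-5/4})$. By (\ref{max}) and the Riesz representation theorem, the integral in $y$ equals $\nu\int\zeta\cdot\nabla\phi\,dx$, where
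$$
\zeta=\mathcal Q\zeta,\qquad\|\zeta\|_2\leq C(\|\nabla\dot\theta_2\|_2+t^{-5/4})f .
$$
Thus $z_t=-\zeta-\mathcal Q(\sigma u_1+\nu^{-1}P_2v)$, which lies in $L^2_{\rm loc}((0,T];L^2)$. Since $\sigma=\dv z$,
$$
D_tz=-\zeta-\nu^{-1}\mathcal Q(P_2v)+\sum_{k=1}^3\big[u_1^k,\partial_k\nabla\Delta^{-1}\big]\dv z ,
$$
where the last bracket is a commutator. Calder\'on's commutator theorem \cite{Cal} (see also \cite{CM}) gives
$$
\big\|[\chi,\partial_k\partial_l\Delta^{-1}]\,\partial_n\phi\big\|_2\leq C\|\nabla\chi\|_6\|\phi\|_3 .
$$
By density it applies to $\chi\in W^{1,6}$ and $\phi\in H^1$. The commutator term is therefore bounded in $L^2$ by $Ct^{-5/4}f$. Moreover, $\|P_2v\|_2\leq Ct^{-3/4}\|\sqrt{\rho_2}\,v\|_2$, and by (\ref{comp}) and (\ref{z}),
$$
\|\sqrt{\rho_2}\,v\|_2\leq\|\sqrt{\rho_1}\,v\|_2+Ct^{-1/2}f\leq\|\sqrt{\rho_1}\,w\|_2+Ct^{-3/4}f .
$$
Altogether,
\begin{equation}\label{Dz}
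\|D_tz\|_2\leq C(\|\nabla\dot\theta_2\|_2+t^{-3/2})f+Ct^{-3/4}\|\sqrt{\rho_1}\,w\|_2 .
\end{equation}

We also need $\Lambda:=\|\sqrt{\rho_0}\,\delta(\dv u)\|_2$. Since $F_1-F_2=\nu\dv w-\Pi$,
$$
\nu\,\delta(\dv u)=(\nu\dv w-\Pi)(X_1)+[F_2]+\delta P .
$$
By (\ref{CZ}), (\ref{comp}) and (\ref{Pi}),
\begin{equation}\label{Lambda}
\ell'\leq\Lambda\leq C\big(\|\nabla w\|_2+\Gamma+\|\nabla\dot u_2\|_2f\big).
\end{equation}

The quantities to be used in Lemma \ref{gron} are
\begin{equation}\label{weights}
\begin{aligned}
g_1&=t^{-1/2}\|\sqrt{\rho_1}\,w\|_2^2,\qquad g_2=c_v\|\sqrt{\rho_1}\,\vartheta\|_2^2+t^{-3/2}\ell^2,\\
G&=t^{-1/2}\|\nabla w\|_2^2+t^{-3/2}\|\sqrt{\rho_1}\,w\|_2^2,\\
\beta&=t^{-5/2}+t^{-3/2}\|\sqrt{\rho_1}\,\dot u_1\|_2^2+t^{-1/2}\|\nabla\dot u_2\|_2^2+\|\nabla\dot\theta_2\|_2^2 .
\end{aligned}
\end{equation}
The assumption $\mathcal N(T)<\infty$ gives $t^2\beta\in L^1(0,T)$. By (\ref{Pi}) and (\ref{Lambda}),
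\begin{equation}\label{GL}
t^{-1/2}\Gamma^2\leq C(t^{-1/2}g_2+\beta f^2),\qquad t^{-1/2}\Lambda^2\leq C(G+t^{-1/2}g_2+\beta f^2).
\end{equation}
Finally,
$$
D_tw=\dot u_1-\dot u_2-v\cdot\nabla u_2-D_tz,\qquad D_t\vartheta=\dot\theta_1-\dot\theta_2-v\cdot\nabla\theta_2 .
$$
Hence $\sqrt{\rho_0}\,\phi(X_1)\in H^1_{\rm loc}((0,T];L^2)$ for $\phi=w,\vartheta$. This justifies the identity $\frac d{dt}\|\sqrt{\rho_1}\,\phi\|_2^2=2\int\rho_1\phi\cdot D_t\phi\,dx$ in the next two steps.

\medskip
\textbf{Step 3: The velocity.}
Since $Lz=\nu\nabla\sigma$, the difference of the momentum equations reads
$$
\rho_1D_tw-Lw=-\nabla\Pi-(\rho_1-\rho_2)\dot u_2-\rho_1(v\cdot\nabla u_2+D_tz).
$$
We test it with $w$, and use (\ref{dens}), (\ref{Pi}), (\ref{Dz}) and
$$
\|v\cdot\nabla u_2\|_2\leq\|w\|_6\|\nabla u_2\|_3+\|z\|_3\|\nabla u_2\|_6\leq C(t^{-1/4}\|\nabla w\|_2+t^{-5/4}f).
$$
The Young inequality gives
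\begin{align*}
\frac d{dt}\|\sqrt{\rho_1}\,w\|_2^2+\mu\|\nabla w\|_2^2\leq{}&C\Gamma^2+C\|\nabla\dot u_2\|_2^2f^2+Ct^{-3/4}\|\sqrt{\rho_1}\,w\|_2^2\\
&+C(\|\nabla\dot\theta_2\|_2+t^{-3/2})f\,\|\sqrt{\rho_1}\,w\|_2 .
\end{align*}
Multiply by $t^{-1/2}$. Differentiating the weight produces $\frac12t^{-3/2}\|\sqrt{\rho_1}\,w\|_2^2$ on the left. The last term on the right becomes at most $\frac14t^{-3/2}\|\sqrt{\rho_1}\,w\|_2^2+C\beta f^2$. With (\ref{GL}), we conclude that
\begin{equation}\label{U1}
g_1'+cG\leq Ct^{-3/4}(g_1+g_2)+C\beta f^2 .
\end{equation}

\medskip
\textbf{Step 4: The temperature.}
We have $H=\mathbb T:\nabla u+\rho a(\rho)\dv u$ and
\begin{equation}\label{dtemp}
c_v\rho_1D_t\vartheta-\kappa\Delta\vartheta=H_1-H_2-c_v(\rho_1-\rho_2)\dot\theta_2-c_v\rho_1v\cdot\nabla\theta_2 .
\end{equation}
The difference $H_1-H_2$ contains $\nabla z$, for which we have no bound linear in $f$. We remove it by means of the identity
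\begin{equation}\label{key}
\begin{aligned}
\mathbb T_1:\nabla u_1-\mathbb T_2:\nabla u_2={}&\mathbb T_1:\nabla w+(\mathbb S(w)-\Pi I):\nabla u_2-\rho_1\dot u_1\cdot z\\
&+\dv\big(\mathbb T_1z+2\mu(z\cdot\nabla u_2-z\dv u_2)\big).
\end{aligned}
\end{equation}
To prove it, write the left-hand side as $\mathbb T_1:\nabla(w+z)+(\mathbb T_1-\mathbb T_2):\nabla u_2$. The momentum equation gives
$$
\mathbb T_1:\nabla z=\dv(\mathbb T_1z)-\rho_1\dot u_1\cdot z .
$$
Since $\nabla z$ is symmetric and $P_1-P_2=\Pi+\nu\dv z$,
$$
\mathbb T_1-\mathbb T_2=\mathbb S(w)-\Pi I+2\mu\big(\nabla z-(\dv z)I\big).
$$
The last matrix is divergence free, and
$$
\big(\nabla z-(\dv z)I\big):\nabla u_2=\dv(z\cdot\nabla u_2-z\dv u_2).
$$
These formulas hold in distributions by approximation, because $z,u_2\in H^1_{\rm loc}$ and $\mathbb T_1,\dv\mathbb T_1\in L^2_{\rm loc}$. This proves (\ref{key}).

We now test (\ref{dtemp}) with $\vartheta$. Since $|\mathbb T_1|\leq C(Z_1+\sqrt{\rho_1})$, the vector field under the divergence in (\ref{key}) has $L^2$ norm at most
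$$
C(t^{-1/2}\|z\|_3+\|z\|_2)\leq Ct^{-5/4}f .
$$
Using (\ref{key}), the density of $C_c^\infty$ in $V$, and the H\"older inequality with exponents $(3,2,6)$, we obtain
\begin{align*}
&\Big|\int(\mathbb T_1:\nabla u_1-\mathbb T_2:\nabla u_2)\vartheta\,dx\Big|
\leq C\|\nabla w\|_2\|\sqrt{\rho_1}\,\vartheta\|_2\\
&\qquad+C\Big(t^{-1/4}(\|\nabla w\|_2+\Gamma)+\big(t^{-3/4}\|\sqrt{\rho_1}\,\dot u_1\|_2+t^{-5/4}\big)f\Big)\|\nabla\vartheta\|_2 .
\end{align*}
The rest of $H_1-H_2$, which vanishes for the ideal gas, contributes
$$
\int\rho_0\,\delta\big(a(\rho)\dv u\big)\,\vartheta(X_1)\,dy+\int\rho_0\,\big(a(\rho_2)\dv u_2\big)(X_2)\,[\vartheta]\,dy .
$$
By (\ref{ab}) and (\ref{max}), this is bounded by
$$
C\Lambda\|\sqrt{\rho_1}\,\vartheta\|_2+C(t^{-1/4}\ell+t^{-1/2}f)\|\nabla\vartheta\|_2 .
$$
By (\ref{dens}) and (\ref{z}), the last two terms of (\ref{dtemp}) contribute at most
\begin{align*}
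&C\big(\|\nabla\dot\theta_2\|_2f+\|\sqrt{\rho_1}\,w\|_2\|\nabla\theta_2\|_3+\|z\|_3\|\nabla\theta_2\|_2\big)\|\nabla\vartheta\|_2\\
&\qquad\leq C\big(\sqrt G+\sqrt\beta f\big)\|\nabla\vartheta\|_2 .
\end{align*}
Finally, (\ref{Lambda}) gives
$$
(t^{-3/2}\ell^2)'\leq2t^{-3/2}\ell\Lambda-\tfrac32t^{-5/2}\ell^2\leq t^{-1/2}\Lambda^2 .
$$
Combining these estimates with (\ref{GL}) and the Young inequality, we arrive at
\begin{equation}\label{U2}
g_2'+\kappa\|\nabla\vartheta\|_2^2\leq C\big(G+t^{-1/2}g_2+\beta f^2\big).
\end{equation}

\medskip
\textbf{Step 5: The displacement.}
We have $Y_t=[u_2]+z(X_1)+w(X_1)$. For $r=2,3$ and $s>1$, (\ref{max}) and the boundedness of $Y$ give
$$
\|\sqrt{\rho_0}\,[u_2]\|_r\leq C\|\nabla u_2\|_{rs}\|\sqrt{\rho_0}\,Y\|_{rs/(s-1)}\leq Cs\,m_2f^{1-1/s}.
$$
When $f>0$ we choose $s=\log(e+1/f)$, so that $f^{-1/s}\leq e$. Furthermore,
\begin{align*}
&\|\sqrt{\rho_0}\,w(X_1)\|_2+\|\sqrt{\rho_0}\,w(X_1)\|_3\\
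&\qquad\leq\|\sqrt{\rho_1}\,w\|_2+C\|\sqrt{\rho_1}\,w\|_2^{1/2}\|\nabla w\|_2^{1/2}\leq C\sqrt{tG}.
\end{align*}
Together with (\ref{z}) and $m_2\geq t^{-3/4}$, this yields
\begin{equation}\label{U3}
f'\leq Cm_2f\log(e+1/f)+C\sqrt{tG}.
\end{equation}

\medskip
\textbf{Step 6: The initial time and the conclusion.}
By (\ref{small}) and (\ref{z}),
\begin{equation}\label{in1}
g_1+t^{-3/2}\ell^2+t^{-2}f^2\leq C\sqrt t .
\end{equation}
The temperature needs a separate argument, since its initial value is attained only weakly. We have
$$
c_v(\rho_i\eta_i)_t=\dv(\kappa\nabla\theta_i-c_v\rho_i\eta_iu_i)+H_i,\qquad|H_i|\leq C|\nabla u_i|(Z_i+\rho_\infty).
$$
The flux is bounded in $L^2$ by $Ct^{-1/2}$, and $\|Z_i\nabla u_i\|_{6/5}\leq Ct^{-1/4}$. Integrating from the common initial value, we find for $\phi\in C_c^\infty$
$$
\Big|\int(\rho_1\eta_1-\rho_2\eta_2)(t)\,\phi\,dx\Big|\leq C\sqrt t\,\|\nabla\phi\|_2+Ct\rho_\infty\|\phi\|_2 .
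$$
Since $\rho_\infty\|\phi\|_2\leq\|\rho_1\phi\|_2+\|\rho_1-\rho_\infty\|_3\|\phi\|_6$, this extends to $\phi=\vartheta(t)\in V$. Now write
$$\rho_1\vartheta=(\rho_1\eta_1-\rho_2\eta_2)-(\rho_1-\rho_2)\eta_2$$
and use (\ref{dens}) and (\ref{small}). We obtain, for almost every $t$,
\begin{equation}\label{in2}
\|\sqrt{\rho_1}\,\vartheta\|_2^2\leq C\sqrt t\,\|\nabla\vartheta\|_2+Ct^2 .
\end{equation}
As $\nabla\vartheta\in L^2(0,T;L^2)$, the right-hand side tends to zero along some sequence of such times $t\downarrow0$.

Let $g=K_3g_1+g_2$ with $K_3$ large. By (\ref{U1}) and (\ref{U2}),
$$
g'+G\leq Ct^{-3/4}g+C\beta f^2 .
$$
In view of (\ref{U3})--(\ref{in2}) and $m_2\in L^{5/4}(0,T)$, Lemma \ref{gron} gives $f=g=G=0$. Then $w=0$ and $z=0$, so $u_1=u_2$. Hence $X_1=X_2$ and $\rho_1=\rho_2$. Finally, (\ref{U2}) gives $\nabla\vartheta=0$, and so $\theta_1=\theta_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
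We begin with a compactness property, which serves for both (i) and (iii).

\medskip
\textbf{Compactness.}
Let $(\rho_n,u_n,\theta_n)$ be Hoff solutions for the ideal gas on $(0,\mathcal T)$, with $\sup\psi_n+\mathcal N_n(\mathcal T)\leq C$. Assume that their far-field states converge to $(\rho_\infty,0,\theta_\infty)$, and that their initial values converge in $\mathcal D'(\mathbb R^3)$ to those in (\ref{ic}). We claim that a subsequence converges, in the sense of (iii), to a Hoff solution with these data.

For each $\tau>0$, the sequence $(u_n,\eta_n)$ is bounded in $L^\infty(\tau,\mathcal T;W^{1,6})$, and its time derivative is bounded in $L^2(\tau,\mathcal T;L^6)$. By the Aubin--Lions lemma, along a subsequence, $(u_n,\theta_n)\to(u,\theta)$ locally uniformly in $\mathbb R^3\times(0,\mathcal T]$, and $\rho_n\to\rho$ weakly-$*$. Consequently $\dot u_n$, $\dot\theta_n$ and $\mathbb T_n$ converge weakly in $L^2_{\rm loc}$ to $\dot u$, $\dot\theta$ and $\mathbb T$. Here we use that $P$ is linear in $\rho$.

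We can now pass to the limit in (\ref{mass}), (\ref{mom}) and the left-hand side of (\ref{temp}). The conservative form also shows that $\rho_n\dot u_n\rightharpoonup\rho\dot u$ and $\rho_n\dot\theta_n\rightharpoonup\rho\dot\theta$ in $L^2_{\rm loc}$. For the heating term,
$$
H_n=\dv(\mathbb T_nu_n)-\rho_n\dot u_n\cdot u_n\longrightarrow\dv(\mathbb Tu)-\rho\dot u\cdot u=H
$$
in distributions. So the limit solves the system.

The bounds without a density weight pass to the limit by lower semicontinuity. For $\sqrt\rho\dot u$, we let $n\to\infty$ in
$$
\Big|\iint\rho_n\dot u_n\cdot\phi\,dxdt\Big|^2\leq\iint\rho_n|\dot u_n|^2dxdt\iint\rho_n|\phi|^2dxdt
$$
and take the supremum over test functions $\phi$. The same argument applies to $\sqrt{t\rho}\,\dot\theta$ and, on arbitrary time intervals, to $\sqrt\rho\,\eta$. Thus $\sup\psi+\mathcal N(\mathcal T)$ is bounded in terms of $C$.

Finally, let $\phi\in C_c^\infty(\mathbb R^3)$. By the equations, the time derivatives of $\int\rho_n\phi\,dx$, $\int\rho_nu_n\phi\,dx$ and $\int\rho_n\theta_n\phi\,dx$ are bounded by $C_\phi t^{-1/2}$, uniformly in $n$. Hence the limit satisfies (\ref{ic}), and the claim is proved.

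\medskip
\textbf{Existence.}
Let $\varphi_n\geq0$ be standard mollifiers, and put $\eta_0=\theta_0-\theta_\infty$. Choose $u_{0n}\in C_c^\infty$ with $u_{0n}\to u_0$ in $D_0^1$, and set
$$
\rho_{0n}=\rho_0*\varphi_n+\frac1n,\qquad
\eta_{0n}=\frac{(\rho_0\eta_0)*\varphi_n}{\rho_{0n}},\qquad
\theta_{0n}=\theta_\infty+\frac1n+\eta_{0n}.
$$
Since $\eta_0\geq-\theta_\infty$, we have $\theta_{0n}\geq1/n$. These data satisfy the assumptions of Proposition \ref{P1} with far-field state $(\rho_\infty+\frac1n,0,\theta_\infty+\frac1n)$. By the Cauchy--Schwarz inequality, $\rho_{0n}\eta_{0n}^2\leq(\rho_0\eta_0^2)*\varphi_n$, so $\psi_{0n}\leq M+1$ for large $n$. Moreover, $(\rho_{0n},\rho_{0n}u_{0n},\rho_{0n}\theta_{0n})$ converges to $(\rho_0,\rho_0u_0,\rho_0\theta_0)$ in $L^1_{\rm loc}$. Proposition \ref{P5} provides solutions on a common interval $[0,\mathcal T]$ with uniform bounds, and compactness gives (i).

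\medskip
\textbf{Uniqueness.}
By Theorem \ref{uni}, it suffices to show that every Hoff solution for the ideal gas on $(0,T)$ has $\mathcal N(T)<\infty$. Let $\mathcal T$ and $C$ be the constants in (i) for $M=\sup\psi$, and let $T'=\min\{T,\mathcal T\}$.

For almost every $\tau\in(0,T')$, the translate $(\rho,u,\theta)(\cdot,\tau+\cdot)$ is a Hoff solution whose data satisfy (\ref{data}) and have size at most $M$. Its weighted norm is finite by Definition \ref{def}(b). By Theorem \ref{uni}, it coincides on $(0,T'-\tau)$ with the solution given by (i). Hence the expression defining $\mathcal N$, taken over $(\tau,T')$ with $t-\tau$ in place of $t$ in the weights, is at most $C$. Letting $\tau\downarrow0$, we obtain $\mathcal N(T')\leq C$ by monotone convergence. Definition \ref{def}(b) then gives $\mathcal N(T)<\infty$, which proves (ii).

\medskip
\textbf{Continuous dependence.}
By (i) and compactness, every subsequence of the solutions in (iii) has a further subsequence converging to a Hoff solution with the limiting data. By (ii), this limit is $(\rho,u,\theta)$. Hence the whole sequence converges.
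\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
We use \cite[Theorem 1.2]{HL}, as stated in the arXiv version. For small $\varepsilon$ it provides a global distributional solution of (\ref{mass})--(\ref{temp}) and (\ref{ic}) such that $\rho,\theta\geq0$, $\rho$ is bounded,
$$
\rho-1,\ \sqrt\rho\,(\theta-1)\in L^\infty(0,\infty;L^2),\qquad u\in L^\infty(0,\infty;H^1),
$$
and, for every $\tau>0$,
\begin{gather*}
\nabla u\in L^\infty(\tau,\infty;L^6),\qquad\theta-1\in L^\infty(\tau,\infty;H^2),\\
u_t,\nabla\dot u\in L^2(\tau,\infty;L^2),\qquad\theta_t\in L^2(\tau,\infty;H^1).
\end{gather*}
These bounds give $u\cdot\nabla u\in L^\infty(\tau,\infty;L^2)$ and $u\cdot\nabla\theta\in L^\infty(\tau,\infty;H^1)$. Hence $\dot u,\dot\theta\in L^2(\tau,T;H^1)$ for every finite $T$. The solution is therefore a Hoff solution on every interval $(0,T)$, and Theorem \ref{main}(ii) applies.
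\end{proof}

\end{document}
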